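\documentclass[final]{aipproc}
\layoutstyle{6x9}
\usepackage{amsmath}
\begin{document}

\title{Threshold and Persistence of Collective Atomic Recoil Lasing with thermal and condensed atoms in a ring cavity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Collective atomic recoil lasing (CARL) starts in thermal clouds as well as in Bose-Einstein condensates, which has been taken to mean that quantum degeneracy is irrelevant to it. We show that degeneracy decides whether the process can keep going. We treat the nonlinear mean-field equations of an ideal gas in a lossy ring cavity and retain all momentum states. If the momentum distribution is bounded, the number of photons scattered per atom grows at most like $\ln t$, for every pump power and every seed of finite energy. Such a gas cannot follow the known $t^{1/3}$ acceleration law. For any nonzero condensate fraction, in contrast, we construct seeded solutions which grow like $(t/\ln t)^{1/3}$, and we prove that the exponent $1/3$ cannot be exceeded. We also derive a sharp threshold below which no seed, however strong, can trigger lasing.
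\end{abstract}

\maketitle

\section{Introduction}

An applauding audience often falls into a common rhythm, but the rhythm rarely lasts. People speed up, their clapping rates spread, and the unison dissolves \cite{Neda}. Whether a population can synchronize and whether it can stay synchronized are two different questions.

Both questions arise for cold atoms in a ring cavity which is pumped from one side. Light scattered into the reverse (probe) mode forms a lattice with the pump. The lattice bunches the atoms, and the bunched atoms scatter more strongly. This is collective atomic recoil lasing (CARL) \cite{Bonifacio}. Each scattered photon also accelerates an atom, so the emission shifts away from the cavity resonance and the lattice becomes shallower. Slama et al.\ \cite{Slama} observed CARL with condensed and with thermal clouds and linked it to superradiant Rayleigh scattering \cite{Inouye}. They concluded that the effect rests on cooperativity alone and needs no quantum degeneracy.

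In this paper we determine how far this conclusion reaches. For the onset of lasing we show that a single number, the height of the momentum distribution, fixes a threshold which is valid for seeds of any strength. For the persistence of lasing the conclusion fails. Within mean-field theory, an ideal gas can sustain a power-law growth of the emitted energy if and only if it contains a Bose-Einstein condensate (BEC).

\section{CARL and quantum statistics}

That collective scattering needs no bosonic stimulation was argued in \cite{Moore01,Ketterle} and later confirmed with fermions \cite{Wang}. Recent studies of exchange effects concern the self-organization threshold in a different cavity geometry \cite{Orsi} and Dicke superradiance of trapped gases \cite{Lyne}.

The onset of CARL has been analyzed by linearization, for quantized motion \cite{Moore98,Piovella,Cola}, for a collisionless classical gas \cite{Griesser}, and in the presence of friction and diffusion \cite{Robb}. Linearization says nothing about strong seeds, which can reshape the momentum distribution. For damped plasma waves such reshaping is known to produce emission with a sweeping frequency \cite{Berk}.

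The reference result for long times is due to Kruse et al.\ \cite{Kruse}. For perfectly bunched atoms they found that the velocity, and hence the number of scattered photons, grows like $t^{1/3}$. They also saw the bunching decay in simulations, and they fitted their data by letting a fixed fraction of the atoms participate. We know of no earlier analysis which decides whether such a fraction can survive, or which gives a sharp threshold for arbitrary seeds.

Our main tool extends the trace formula of the two-level (Zakharov-Shabat) problem \cite{ZS}. The idea of applying such formulas to determinants of multilevel evolutions, averaged over a parameter, is due to Denisov \cite{Denisov}. We also use the dyadic decomposition of Christ and Kiselev \cite{CK}, the chirped pulse of Allen and Eberly \cite{AE}, and superadiabatic expansions \cite{Berry}. All estimates which we need are derived below.

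\section{Equations of motion}

We use the model of \cite{Slama} with quantized atomic motion \cite{Moore98,Piovella}, under the following assumptions.

(1) The pump is far detuned from the atomic lines and undepleted. Its amplitude is $\alpha_+$, and $U_0$ is the single-photon light shift. (2) The atoms move along the cavity axis without a trap and without collisions. Their initial kinetic energy is finite. (3) The atom number $N$ tends to infinity at fixed coupling $G=|U_0\alpha_+|\sqrt N$, so that $G^2$ is proportional to $N$ and to the pump power. The probe field $\sqrt N A$ is then classical. (4) The probe may be started by an initial field, by an initial density grating, or by an injected seed $A_{\rm in}(t)$ of finite energy.

Let $P$ be the momentum along the pump in units of $2\hbar k$, let $S=e^{2ikz}$ be the operator which raises it by one, and let $\omega_r=2\hbar k^2/M$ be the recoil frequency for atoms of mass $M$. The one-atom Hamiltonian and the field equation are
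\begin{align}
H/\hbar&=\omega_rP^2+\Omega S+\Omega^*S^\dagger, &\Omega&=GA^*,\label{H}\\
\dot A&=-(\kappa+i\Delta)A-iGb+\sqrt{2\kappa}\,A_{\rm in}, &b&=\langle S\rangle .\label{A}
\end{align}
Here $\kappa>0$ is the cavity decay rate, $\Delta$ the detuning and $b$ the bunching. Since $|b|\le1$, Picard iteration gives a unique solution for all times. The outgoing field is $A_{\rm out}=\sqrt{2\kappa}A-A_{\rm in}$. Our observable is the photon yield per atom, which we compare with the energy of the seed:
\[
Y(t)=\int_0^t|A_{\rm out}|^2dt',\qquad Y_{\rm in}=\int_0^\infty|A_{\rm in}|^2dt'<\infty .
\]
With $E=\omega_r\langle P^2\rangle+2G\,{\rm Re}(A^*b)+\Delta|A|^2$, differentiation gives the balances of momentum and energy,
\begin{align}
\frac{d}{dt}\big(\langle P\rangle-|A|^2\big)&=|A_{\rm out}|^2-|A_{\rm in}|^2,\label{mom}\\
\dot E&=\sqrt{2\kappa}\,{\rm Re}\big[(A_{\rm in}-A_{\rm out})^*(Gb+\Delta A)\big].\label{en}
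\end{align}

The Hamiltonian couples only momenta within one ladder $q+\mathbf Z$, where $0\le q<1$. We write $|p\rangle$ for the unit basis vectors of a ladder. We split the gas into a \emph{normal part}, given by a density matrix $\varrho_q$ on each ladder with
\begin{equation}
0\le\varrho_q\le F,\qquad {\rm Tr}\,\varrho\equiv\int_0^1dq\;{\rm tr}\,\varrho_q=1-x,\label{split}
\end{equation}
and an arbitrary \emph{remainder} of weight $x$. Each ladder evolves unitarily, so $F$ and $x$ do not change in time. A homogeneous gas with a bounded momentum distribution $f(p)$ has $x=0$ and $F=\sup f$. A condensate has a sharp momentum and must be counted in the remainder. We define
\begin{equation}
\tau=\frac{\pi F}{2\omega_r},\qquad \Gamma=G^2\tau .\label{tau}
\end{equation}
For a Maxwell distribution, $\tau$ is the integrated Doppler lifetime of a density grating. The rate $\Gamma$ is the golden-rule gain of the most populated velocity class.

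\section{Method and Results}

We first bound the response of the atoms to an arbitrary lattice $\Omega(t)$. We then examine the role of the pump power, the interaction time, the condensate fraction and the temperature. For functions of time, $\|\cdot\|$ is the norm of $L^2(0,t)$. For operators, $\|Z\|_2^2={\rm Tr}\,Z^\dagger Z$, and $\|Z\|_1$ is the corresponding trace norm.

\subsection{Response to an arbitrary lattice}

After integration over the initial momentum, no pulse transfers more forward momentum than the golden rule predicts.

\medskip\noindent\textbf{Lemma 1.} \emph{Let $\Omega$ be continuous, let $U$ be the interaction-picture propagator of (\ref{H}) from $t_1$ to $t_2$, and let $X=(\pi/\omega_r)\int_{t_1}^{t_2}|\Omega|^2dt$. Then}
\begin{align}
\int dp\sum_{m\ge1}m\,|\langle p+m|U|p\rangle|^2&\le X,\label{sum1}\\
\|U-1\|_2^2=\int dp\,\|(U-1)|p\rangle\|^2&\le4X.\label{sum2}
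\end{align}

\noindent\emph{Proof.} Fix $p$ and keep only the states $|p+j\rangle$ with $|j|\le J$. Regard them as orbitals of fictitious fermions with annihilation operators $c_j$. These fermions serve only to handle determinants and are unrelated to the statistics of the gas. Let $\Phi$ be the state with the orbitals $j\le0$ filled, let $\mathcal U$ be the many-fermion version of the truncated propagator, and let $a=\langle\Phi|\mathcal U|\Phi\rangle$. The generator of $\mathcal U$ is $e^{i\xi t}R+{\rm h.c.}$, where
\[
\xi=2\omega_rp,\qquad R=\Omega(t)\sum_je^{i\omega_r(2j+1)t}c_{j+1}^\dagger c_j .
\]
Let $\mathcal N$ be $\sum_jjc_j^\dagger c_j$ minus its value in $\Phi$. At the particle number of $\Phi$ its eigenvalues are nonnegative integers, and $\Phi$ is its only null vector. The operator $R$ raises $\mathcal N$ by one, and $\|R\Phi\|=|\Omega|$. The transformation $e^{-i\xi\mathcal Nt}$ gives $a=\langle\Phi|\Psi(t_2)\rangle$, where
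\[
i\dot\Psi=(\xi\mathcal N+R+R^\dagger)\Psi,\qquad\Psi(t_1)=\Phi .
\]
Hence $a$ is an entire function of $\xi$, and $|a|\le1$ for ${\rm Im}\,\xi\le0$.

Put $\xi=-iy$ and let $y\to\infty$. The part of $\Psi$ orthogonal to $\Phi$ is damped at a rate of at least $y$, so its norm is at most $\max|\Omega|/y$. The components $\Psi_0=a(t)\Phi$ and $\Psi_1$ with $\mathcal N=0,1$ therefore obey
\[
\dot a=-i\langle R\Phi|\Psi_1\rangle=O(1/y),\qquad\dot\Psi_1=-y\Psi_1-iR\Phi+O(1/y).
\]
Thus $y\Psi_1\to-iR\Phi$ boundedly for $t>t_1$, and
\begin{equation}
y\,[1-a(-iy)]\to\int_{t_1}^{t_2}|\Omega|^2dt .\label{asy}
\end{equation}
The function $h=1-{\rm Re}\,a$ is nonnegative, bounded and harmonic in the lower half plane. Poisson's formula gives
\[
y\,h(-iy)=\frac1\pi\int\frac{y^2}{y^2+\xi^2}\,h(\xi)\,d\xi .
\]
For $h=-\ln|a|$ the same relation holds with $\ge$, by the Poisson-Jensen inequality. Equation (\ref{asy}) and monotone convergence yield
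\begin{equation}
\int dp\,\|\mathcal U\Phi-\Phi\|^2=X,\qquad-\int dp\,\ln|a|^2\le X.\label{trace}
\end{equation}
The same argument applies to the state $\Phi'=c_0\Phi$, in which the orbitals $j\le-1$ are filled.

Let $B$ be the block of the truncated propagator which maps the orbitals $j\le0$ to the orbitals $j>0$. The amplitude $a$ is the determinant of the block within $j\le0$. Unitarity therefore gives $|a|^2=\det(1-B^\dagger B)$, so that ${\rm tr}\,B^\dagger B\le-\ln|a|^2$. As $J\to\infty$, the Dyson series shows that each column of the truncated propagator converges in norm. Fatou's lemma gives
\[
\int dp\sum_{j'\le0<j}|\langle p+j|U|p+j'\rangle|^2\le X .
\]
There are $m$ pairs with $j-j'=m$, and shifting $p$ in each term proves (\ref{sum1}).

For a one-particle vector $u$, let $\gamma(u)=c^\dagger(u)+c(u)$. This Hermitian operator is real-linear in $u$, and $\gamma(u)^2=\|u\|^2$. Let $e$ be the orbital $j=0$ and $u$ its image under the truncated propagator. Then $\gamma(e)\Phi'=\Phi$ and $\gamma(u)\mathcal U\Phi'=\mathcal U\Phi$. Hence
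\[
\|u-e\|=\|\gamma(u)\Phi'-\Phi\|\le\|\mathcal U\Phi'-\Phi'\|+\|\mathcal U\Phi-\Phi\| .
\]
Equation (\ref{trace}) and Fatou's lemma give (\ref{sum2}). \hfill$\Box$

\medskip
It follows that a normal gas can never be bunched much more strongly than linear response allows.

\medskip\noindent\textbf{Lemma 2.} \emph{For every continuous $\Omega$ and every state of the form (\ref{split}),}
\begin{equation}
\|b\|\le\sqrt\tau+x\sqrt t+2\tau\big[4+\log_2(1+t/\tau)\big]\,\|\Omega\| .\label{resp}
\end{equation}

\noindent\emph{Proof.} The remainder contributes at most $x$ to $|b|$, and hence at most $x\sqrt t$ to $\|b\|$. Let $\varrho(t)$ be the normal part in the interaction picture. For Hermitian $Z$ put
\[
b_Z(t)=\int dp\,\langle p|Z|p+1\rangle\,e^{i\omega_r(2p+1)t}.
\]
The bunching of the normal part is $b_{\varrho(t)}(t)$. The first off-diagonal carries at most half of $\|Z\|_2^2$, so Plancherel's theorem gives $\int|b_Z|^2dt\le(\tau/F)\|Z\|_2^2$. Since $\|\varrho\|_2^2\le F$, we have $\|b_{\varrho(0)}\|\le\sqrt\tau$.

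Now let $Z=\varrho(t_2)-\varrho(t_1)=[U-1,\varrho(t_1)]U^\dagger$. Subtracting $F/2$ from $\varrho$ inside the commutator gives $\|Z\|_2\le F\|U-1\|_2$. The Schwarz inequality gives $\|Z\|_1\le2\sqrt F\|U-1\|_2$. With (\ref{sum2}) and $FX=2\tau\int_{t_1}^{t_2}|\Omega|^2$ we obtain
\begin{equation}
\int|b_Z|^2dt\le8\tau^2\int_{t_1}^{t_2}|\Omega|^2dt,\qquad
\sup|b_Z|^2\le32\,\tau\int_{t_1}^{t_2}|\Omega|^2dt .\label{incr}
\end{equation}

Bisect $[0,t]$ repeatedly, each time into two parts with equal $\int|\Omega|^2$. For $t'\in[0,t]$, let $t'_l$ be the left end of the interval of generation $l$ which contains $t'$. Then
\[
\varrho(t')=\varrho(0)+\sum_{l=1}^L\big[\varrho(t'_l)-\varrho(t'_{l-1})\big]+\big[\varrho(t')-\varrho(t'_L)\big].
\]
The $l$th bracket vanishes on every left interval of generation $l$. On a right interval it is constant and equals the increment of $\varrho$ over the left partner. The left intervals carry half of $\|\Omega\|^2$. By the first bound in (\ref{incr}), each generation therefore adds at most $2\tau\|\Omega\|$ to $\|b\|$. By the second bound, the last bracket adds at most $(32\,\tau t\,2^{-L})^{1/2}\|\Omega\|$. Take the smallest $L\ge0$ with $2^L\ge2t/\tau$. The last contribution is then at most $4\tau\|\Omega\|$, and $L\le2+\log_2(1+t/\tau)$. \hfill$\Box$

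\subsection{Pump power}

Slama et al.\ found a threshold-like drop of the probe power at weak pumping and attributed it to Doppler broadening. The following result turns this into a threshold which no seed can circumvent.

\medskip\noindent\textbf{Theorem 1.} \emph{Let the gas be initially homogeneous with bounded distribution $f$, and let $A(0)=0$.}

\emph{(a) If $\Gamma<\kappa$, then for every detuning and every seed}
\begin{equation}
Y(\infty)\le\Big(\frac{\kappa+\Gamma}{\kappa-\Gamma}\Big)^2Y_{\rm in}.\label{gain}
\end{equation}

\emph{(b) The condition and the constant are optimal at every detuning, in the following sense. Let $f$ be H\"older continuous. For $\Gamma>\kappa$, there are linearly unstable rearrangements of $f$ arbitrarily close to $f$ in $L^1((1+p^2)dp)$. For $\Gamma<\kappa$, there are arbitrarily close rearrangements whose gain comes arbitrarily near the factor in (\ref{gain}).}

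\medskip\noindent\emph{Proof.} (a) Drop the backward transitions and use $f\le F$ in (\ref{sum1}). The mean momentum then increases by at most $FX=2\Gamma\|A\|^2$. With (\ref{mom}) and $\sqrt{2\kappa}A=A_{\rm out}+A_{\rm in}$ this gives
\[
\|A_{\rm out}\|^2-\|A_{\rm in}\|^2\le\frac\Gamma\kappa\big(\|A_{\rm out}\|+\|A_{\rm in}\|\big)^2 .
\]
Dividing by $\|A_{\rm out}\|+\|A_{\rm in}\|$ proves (\ref{gain}).

(b) Put $w(p)=f(p)-f(p+1)$ and $\nu_p=\omega_r(2p+1)$. Linearizing (\ref{H}) and (\ref{A}) gives the transfer function $2\kappa/D-1$ from $A_{\rm in}$ to $A_{\rm out}$, where
\begin{equation}
D(\lambda)=\lambda+\kappa+i\Delta-G^2\int\frac{w(p)\,dp}{\lambda-i\nu_p},\qquad{\rm Re}\,\lambda>0 .\label{disp}
\end{equation}
Zeros of $D$ are growing modes. For H\"older continuous $f$, the function $D$ is continuous up to the imaginary axis, where ${\rm Re}\,D(i\nu_p)=\kappa-\Gamma w(p)/F$.

Choose $p_0$ with $f(p_0)=F$ and an integer $m\ge2$, and put $p_1=p_0+m$. Exchange the values of $f$ on $[p_0,p_0+\eta]$ and $[p_1,p_1+\eta]$, and call the new dispersion function $\tilde D$. For $\eta\to0$ the new distribution tends to $f$, and locally uniformly in ${\rm Re}\,\zeta>0$,
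\[
\tilde D(i\nu_{p_1}+2\omega_r\eta\zeta)\to D(i\nu_{p_1})-\frac\Gamma\pi\Big(1-\frac{f(p_1)}F\Big)\,i\ln\frac{\zeta-i}\zeta .
\]
The function $i\ln[(\zeta-i)/\zeta]$ maps the right half plane onto the strip of real parts between $0$ and $\pi$. As $m\to\infty$, both $f(p_1)$ and $w(p_1)$ tend to zero. By Hurwitz's theorem, any given value with real part in $(\kappa-\Gamma,\kappa)$ is thus taken by $\tilde D$, once $m$ is large and $\eta$ is small.

For $\Gamma>\kappa$ these values include zero. For $\Gamma<\kappa$ they come arbitrarily close to $\kappa-\Gamma$, where the transfer function equals $(\kappa+\Gamma)/(\kappa-\Gamma)$. A bound $Y\le C^2Y_{\rm in}$ for all seeds passes to the linearized system and implies $|2\kappa/\tilde D-1|\le C$ in the right half plane. No smaller constant is therefore possible. \hfill$\Box$

\medskip
For cold gases no rearrangement is needed. If $\Gamma\sup w/F>\kappa$, then ${\rm Re}\,D$ is negative somewhere near the imaginary axis and positive for large ${\rm Re}\,\lambda$. It vanishes in between, and a suitable $\Delta$ makes this point a zero of $D$. When $\sup w=F$, the threshold $\Gamma=\kappa$ is thus exact for $f$ itself at the best detuning. An example is the three-dimensional Fermi gas at $T=0$ with $k_F\le2k$.

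For a Maxwell distribution, $w(0)/F=1-e^{-\hbar\omega_r/k_BT}$. With $^{87}$Rb at $800$~nK, as in \cite{Slama}, the linear threshold at the best detuning exceeds the pump power given by $\Gamma=\kappa$ by a factor of less than $1.8$.

\subsection{Interaction time}

Above threshold the photon balance no longer limits the yield, but the energy balance does.

\medskip\noindent\textbf{Theorem 2.} \emph{For every pump power, detuning, initial field and seed of finite energy, and for every initial state of the form (\ref{split}),}
\begin{equation}
\limsup_{t\to\infty}\frac{Y^3}{t}\le\frac{2\kappa G^2x^2}{\omega_r^2}.\label{cube}
\end{equation}
\emph{If $x=0$, then $\langle P^2\rangle^{1/2}=O(\ln t)$ and}
\begin{equation}
\limsup_{t\to\infty}\frac{Y}{\log_2t}\le\frac{2\Gamma}{\omega_r}.\label{log}
\end{equation}

\noindent\emph{Proof.} Equation (\ref{A}) gives $|A|\le|A(0)|+G/\kappa+\sqrt{Y_{\rm in}}$. Hence $E\ge\omega_r\langle P^2\rangle-C$, and (\ref{mom}) gives $\langle P\rangle\ge Y-C$. Here $C$ denotes constants which depend neither on $t$ nor on the splitting (\ref{split}).

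Put $Q=\sqrt Y+\sqrt{Y_{\rm in}}$. Both $\sqrt{2\kappa}\|A\|$ and $\|A_{\rm in}-A_{\rm out}\|$ are at most $Q$. Integrate (\ref{en}), and apply the Schwarz inequality and Lemma 2. The result is
\begin{equation}
\omega_r(Y-C)_+^2\le\omega_r\langle P^2\rangle\le C+(\Lambda+|\Delta|)\,Q^2+\sqrt{2\kappa}\,G\,(\sqrt\tau+x\sqrt t)\,Q,\label{master}
\end{equation}
where $\Lambda=2\Gamma[4+\log_2(1+t/\tau)]$.

If $Y$ stays bounded, all claims follow at once. Otherwise $Y$ increases to infinity and $Q^2/Y\to1$. Dividing (\ref{master}) by $Y$ gives
\[
\omega_rY\le[1+o(1)]\Big[\Lambda+|\Delta|+G\sqrt{2\kappa/Y}\,(\sqrt\tau+x\sqrt t)\Big].
\]
For $x=0$ this is (\ref{log}), and reinserting it in (\ref{master}) bounds $\langle P^2\rangle$. Along any sequence of times on which $Y^3/t$ stays away from zero, $\Lambda$ is negligible against $Y$. This gives (\ref{cube}). \hfill$\Box$

\medskip
In our notation, the law of Kruse et al.\ reads $Y^3\simeq3\kappa G^2t/2\omega_r^2$. Equation (\ref{log}) shows that no fixed fraction of a normal gas can follow it, even if the gas is bunched at the start. The physical reason is contained in Lemma 2. Emission far from the cavity resonance requires a large ratio of bunching to lattice depth, and a normal gas can supply only a logarithm.

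\subsection{Condensate fraction}

A condensate escapes this restriction. It can be carried up the momentum ladder, one recoil at a time, by light which it generates almost entirely itself.

\medskip\noindent\textbf{Theorem 3.} \emph{Let $G>0$ and $\Delta$ be arbitrary. Consider a condensate at rest of weight $0<x\le1$, together with a homogeneous normal gas with $\int f\,dp=1-x$ and $\int p^4f\,dp<\infty$. Arbitrarily close to this state in trace norm there is a state of finite kinetic energy, obtained from it by an isometry of each ladder, for which $A(0)=0$ and a suitable seed of finite energy give}
\begin{equation}
Y(t)\sim x\left(\frac{9\,\kappa\,xG^2}{32\,\omega_r^2}\,\frac{t}{\ln t}\right)^{1/3}\qquad(t\to\infty).\label{run}
\end{equation}

\noindent\emph{Proof.} We set $\omega_r=1$. We prescribe $\Omega(t)$, solve the linear Schr\"odinger equation for the atoms, and define the seed by the conjugate of (\ref{A}),
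\begin{equation}
\sqrt{2\kappa}\,GA_{\rm in}^*=\dot\Omega+(\kappa-i\Delta)\Omega-iG^2b^* .\label{seed}
\end{equation}
This always produces an exact solution. The task is to make the right side square integrable.

\emph{(1) The pulses.} The field is a train of pulses labeled by $n\ge n_0$, with $n_0$ large. Pulse $n$ is
\[
\Omega=\epsilon\sin\alpha\;e^{-i\varphi},\qquad\dot\alpha=\beta\epsilon^2\sin\alpha,\qquad\dot\varphi=\nu_n-2\epsilon\cos\alpha,
\]
with
\begin{equation}
\nu_n=2n+1,\qquad\epsilon=\frac{xG^2}{2(\nu_n+\Delta)-xG^2}=O(1/n),\qquad\beta=\frac{4\kappa}{xG^2}.\label{par}
\end{equation}
The angle $\alpha$ runs from $n^{-4}$ to $\pi-n^{-4}$. This takes the time
\begin{equation}
\theta_n=\frac{2\ln\cot(n^{-4}/2)}{\beta\epsilon^2}\sim\frac{32\,n^2\ln n}{\kappa xG^2}.\label{dur}
\end{equation}
To make $\Omega$ continuous, we ramp it linearly from and to zero during the first and last unit of time. The ramps change $\Omega$ by $O(n^{-5})$ and $\dot\Omega$ by $O(n^{-4})$.

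\emph{(2) The condensate.} During pulse $n$, write the amplitude of momentum $n+j$ as $e^{-ij\varphi}\phi_j$, up to a common factor. Without the ramps, the Schr\"odinger equation becomes
\begin{equation}
i\beta\epsilon^2\sin\alpha\;\partial_\alpha\phi=(K+\epsilon W-\mu)\phi,\label{rot}
\end{equation}
where $K=j(j-1)$ and $W=(2j-1)\cos\alpha+(S+S^\dagger)\sin\alpha$. The scalar $\mu(\alpha)$ is at our disposal and only changes the common factor.

The kernel of $K$ consists of the sites $j=0,1$. On it, $W$ has the eigenvectors
\[
u=\cos\tfrac\alpha2\,|0\rangle-\sin\tfrac\alpha2\,|1\rangle,\qquad v=\sin\tfrac\alpha2\,|0\rangle+\cos\tfrac\alpha2\,|1\rangle,
\]
with eigenvalues $-1$ and $+1$. Expand $\phi=u+\sum_{l\ge1}\epsilon^l\phi^{(l)}$ with $\phi^{(l)}\perp u$, and $\mu=-\epsilon+\sum_{l\ge2}\epsilon^l\mu^{(l)}$. Order $l$ of (\ref{rot}) reads
\[
K\phi^{(l)}+(W+1)\phi^{(l-1)}-\sum_{r=2}^l\mu^{(r)}\phi^{(l-r)}=i\beta\sin\alpha\;\partial_\alpha\phi^{(l-2)},
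\]
with $\phi^{(0)}=u$ and $\phi^{(-1)}=0$. Its components with $j\ne0,1$ determine those of $\phi^{(l)}$. The $v$ and $u$ components of order $l+1$ then determine $\langle v|\phi^{(l)}\rangle$ and $\mu^{(l+1)}$.

The only divisors are $j(j-1)\ge2$ and the gap $2$. By induction, each $\phi^{(l)}$ has finite support and is a trigonometric polynomial in $\alpha/2$ which does not depend on $n$. For $l\ge1$ it vanishes at $\alpha=0$ and $\pi$, where $W$ is diagonal and the right side is zero. The first correction is
\[
\phi^{(1)}=-\sin\alpha\,\Big[\frac{i\beta}4\,v+\frac12\Big(\cos\tfrac\alpha2\,|{-1}\rangle-\sin\tfrac\alpha2\,|2\rangle\Big)\Big].
\]

Truncate after the sixth order and normalize, absorbing the derivative of the norm into $\mu$. The defect in (\ref{rot}) is $O(n^{-7})$. Taking the scalar product with the normalized vector shows that ${\rm Im}\,\mu$ is also $O(n^{-7})$, so we may drop it. We obtain a unit vector $\tilde\psi(t)$ whose defect, integrated over the pulse and including the ramps, is $O(n^{-4})$. Up to phases and errors $O(n^{-4})$, it begins at momentum $n$ and ends at momentum $n+1$. Inserting $\phi^{(1)}$ in $e^{-i\varphi}\sum_j\phi_j^*\phi_{j+1}$ gives its bunching,
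\begin{equation}
\langle\tilde\psi|S^\dagger|\tilde\psi\rangle=-\tfrac12\,e^{-i\varphi}\sin\alpha\,\Big(1+\epsilon+\tfrac i2\beta\epsilon\Big)+O(n^{-2}).\label{bunch}
\end{equation}

\emph{(3) The normal atoms.} For a momentum $|p|\le n/4$, the same substitution gives (\ref{rot}) with $K=j(j+2p-\nu_n)$. For $0<|j|\le7$ these numbers have modulus at least $n$. Expand in the explicit powers of $\epsilon$, starting from the site $j=0$ and taking all corrections orthogonal to it. The series is now nondegenerate. Its coefficients $\phi^{(l)}$ with $1\le l\le6$ are $O(1/n)$ uniformly in $p$, and they vanish at $\alpha=0$ and $\pi$. We obtain unit vectors $\tilde\psi_p$ with the same error bounds as before. They begin and end at momentum $p$, and their bunching is $O(n^{-2})$.

\emph{(4) Exact solutions.} Join the approximate solutions of successive pulses with matching phases. Pulse $n$ contributes a total error $O(n^{-4})$, which is summable. Let $V(t)$ be the exact propagator from the start of the train. By Duhamel's formula, $V(t)^{-1}\tilde\psi(t)$ converges. The limit is the initial value of an exact solution $\psi$ with
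\[
\|\psi-\tilde\psi\|=O(n^{-3})\quad\text{during pulse }n .
\]
In the same way we get exact solutions $\psi_p$ which obey this estimate, uniformly in $p$, for $n\ge\max(n_0,4|p|)$. Within a ladder they are orthonormal, because they are so asymptotically. We give weight $x$ to $\psi$ and weight $f(p)\,dp$ to $\psi_p$.

The kinetic energy of this state is finite. For any solution $\chi$, the norm $\|P\chi\|$ changes at a rate of at most $2|\Omega|\,\|\chi\|$, and $\int|\Omega|\,dt=O(n^2)$ up to pulse $n$. The errors of pulse $n$ lie at momenta $O(n)$, so they add only $O(n^{-2})$ to the initial $\|P\psi\|$. Likewise $\|P\psi_p\|=O(1+p^2)$ initially, which is square integrable against $f$.

\emph{(5) The seed.} Atoms with $|p|>n/4$ have weight $O(n^{-4})$. The normal gas thus contributes $O(n^{-2})$ to $b$ during pulse $n$. Since $\dot\Omega=-i\nu_n\Omega+O(n^{-2})$, equation (\ref{bunch}) turns the right side of (\ref{seed}) into
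\[
e^{-i\varphi}\sin\alpha\,\Big\{\epsilon\big[\kappa-i(\nu_n+\Delta)\big]+\tfrac i2xG^2\big(1+\epsilon+\tfrac i2\beta\epsilon\big)\Big\}+O(n^{-2}).
\]
The curly bracket vanishes by (\ref{par}). With (\ref{dur}), the seed energy of the train is bounded by a constant times $\sum_nn^{-2}\ln n$, which is finite.

\emph{(6) The initial state.} At the start of the train, $\psi$ and the $\psi_p$ with $|p|\le n_0/4$ are within $O(n_0^{-3})$ of the plane waves $|n_0\rangle$ and $|p\rangle$, up to phases. Precede the train by $n_0$ resonant pulses $\Omega=\eta e^{-i\nu_mt}$, $m=0,\dots,n_0-1$, each of duration $\pi/2\eta$ and with ramps as above. In the interaction picture each unramped pulse has a periodic Hamiltonian of norm at most $2\eta$. Averaging over the period shows that the sequence takes $|0\rangle$ to $|n_0\rangle$, up to a phase and an error $O(n_0\eta)$.

For this sequence $\int|\Omega|^2dt=O(n_0\eta)$. By (\ref{sum2}), its effect on the normal gas vanishes as $\eta\to0$. If $f$ is unbounded, we first cut it off at a large height. Now continue $\psi$ and $\psi_p$ backwards through the sequence. Choosing first $n_0$ large and then $\eta$ small brings the initial state as close to the prescribed one as we wish. The additional seed (\ref{seed}) is bounded and of finite duration, and the kinetic energy remains finite.

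\emph{(7) The yield.} For pulse $n$, the integral $2\kappa\int|A|^2dt$ tends to $4\kappa/\beta G^2=x$. Since $Y_{\rm in}$ is finite, $Y\sim xn$ during pulse $n$. Summing (\ref{dur}) gives $t\sim32n^3\ln n/(3\kappa xG^2)$ and hence $\ln n\sim\frac13\ln t$. This proves (\ref{run}). \hfill$\Box$

\subsection{Temperature}

We finally apply the three theorems to homogeneous ideal gases in three dimensions. Let $z_{\rm f}$ be the fugacity. Integration over the transverse momenta gives $f\propto\mp\ln(1\mp z_{\rm f}e^{-\hbar\omega_rp^2/k_BT})$, with the upper sign for bosons and the lower sign for fermions. In the absence of a condensate, therefore,
\begin{equation}
\tau=\frac12\sqrt{\frac{\pi\hbar}{\omega_rk_BT}}\;\frac{{\rm Li}_1(\pm z_{\rm f})}{{\rm Li}_{3/2}(\pm z_{\rm f})}.\label{stat}
\end{equation}
The last factor equals one for a Boltzmann gas, and it contains the whole influence of statistics on the threshold of Theorem 1. The time $\tau$ is finite for every Fermi gas and for every Bose gas above the critical temperature $T_c$. It diverges logarithmically at $T_c$.

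For a Bose gas at $T\le T_c$ the normal distribution obeys $f\le C\ln(1+p^{-2})$. The part of it which exceeds a height $F$ has weight $O(e^{-cF})$, with $c>0$, and we add this part to the remainder. At $T=T_c$, we choose $F$ to be a large multiple of $\ln t$ in (\ref{master}). Then $x\sqrt t$ is bounded and $\Lambda=O(\ln^2t)$, so $Y=O(\ln^2t)$. For $T<T_c$, letting $F\to\infty$ in (\ref{cube}) leaves the condensate fraction $x=1-(T/T_c)^{3/2}$.

These bounds depend only on the spectra of the $\varrho_q$. They therefore hold for all states of finite kinetic energy which arise from equilibrium by isometries of the ladders. For these states and seeds of finite energy we arrive at the following classification, valid at every pump power.

\begin{center}
\begin{tabular}{lll}
\hline
Gas & Every solution & Some solution\\
\hline
Boltzmann, Fermi, Bose with $T>T_c$ & $Y=O(\ln t)$ & \\
Bose with $T=T_c$ & $Y=O(\ln^2t)$ & \\
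Bose with $T<T_c$ & $Y=O(t^{1/3})$ & $Y\propto(t/\ln t)^{1/3}$\\
\hline
\end{tabular}
\end{center}

The largest attainable growth exponent of the yield jumps from $0$ to exactly $1/3$ at the Bose-Einstein transition.

\section{Conclusion}

We have analyzed CARL without linearizing and without truncating the momentum ladder. As Slama et al.\ observed, the onset of lasing needs no degeneracy. Its threshold for arbitrary seeds is $G^2\tau=\kappa$, and statistics enters only through (\ref{stat}). Sustained lasing does need degeneracy. A normal gas emits at most logarithmically many photons per atom, while any condensate fraction allows the exponent $1/3$, however weak the pump.

These are statements about the mean-field model, in which $N\to\infty$ precedes $t\to\infty$. Spontaneous scattering by single atoms, collisions and traps lie outside it. A finite condensate has a finite $\tau$, of the order of the time in which a recoiling atom crosses it. In the semiclassical regime $\Gamma/\omega_r$ is large, and (\ref{log}) falls below the cube-root law only at late times.

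Two questions remain open. Theorem 3 uses a tailored seed and initial state, and we have not shown that a condensate started by noise reaches the same exponent. We also do not know whether the logarithm in (\ref{log}) is attained, or whether a normal gas always stops after finitely many photons per atom.

\end{document}
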